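# The Complexity of Scheduling Identical Coupled Tasks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Identical Coupled Task problem (ICT), one machine must process $n$ copies of a job that consists of an operation of length $a$, a delay of exactly $L$ time units, and an operation of length $b$. The machine may work on other jobs during a delay, and the goal is to minimize the makespan. ICT is the case that Orman and Potts left open in their 1997 classification of coupled-task problems. Its cyclic version has since been solved, but the original problem has been considered unlikely to be polynomial.

In this paper, we settle the complexity of ICT: the optimal makespan can be computed in time polynomial in $\log n+\log(a+b+L)$. We follow a two-step outline used by Eiben, Ganian and Kanj in coordinated motion planning. We first prove that every instance has a canonical optimal schedule described by three integers, which gives an exact formula for the optimum. We then find these integers by solving a constant number of integer programs in two variables.

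## 1 Introduction

How quickly can one cook make seven pancakes if each takes ten seconds to pour, must be left alone for exactly 22 seconds, and then takes nine seconds to serve? With enough pans, the cook could work in batches of three and start pouring at times $0,10,20,61,71,81,122$. The cook could also alternate between pouring and serving, with starting times $0,19,41,60,82,101,123$. Neither plan is optimal. The best plan changes rhythm along the way, with starting times $0,19,41,60,101,111,121$.

This is an instance of *coupled-task scheduling*, a model that originates in radar systems, where a pulse is sent and its echo must be received after a fixed delay [16]. In the Identical Coupled Task problem (ICT), denoted $1\,|\,(a,L,b)\,|\,C_{\max}$ in the scheduling literature, all $n$ jobs have the same operation lengths $a,b$ and the same delay $L$. An instance therefore consists of just four integers. Even so, the complexity of ICT has been open since the work of Orman and Potts [14].

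We show that ICT is solvable in polynomial time, even when all four integers are written in binary. To our knowledge, the problem was not previously known to be in NP, and no algorithm polynomial in $n+a+b+L$ was known.

### 1.1 Related Work

Coupled-task scheduling was introduced by Shapiro [16] and is surveyed in [9]. Makespan minimization is strongly NP-hard even for unit-length operations with job-dependent delays [18]. Orman and Potts [14] classified the cases in which some of the three lengths are equal or common to all jobs, except for ICT. The model also arises in no-wait robotic cells [4], and recent papers study other objectives [7, 10].

For ICT itself, Ahr et al. [1] gave an exact algorithm that is linear in $n$ and exponential in $L$. Baptiste [3] obtained running time $O(\log n)$ when $a$, $b$ and $L$ are fixed. The closest result to ours is due to Lehoux-Lebacque, Brauner and Finke [11], who solved the *cyclic* problem, where one maximizes the long-run throughput, in polynomial time. Our notion of a profile, and the periodic schedules that our construction modifies, come from their work. Gabay, Finke and Brauner [8] studied the finite problem and argued that it is highly unlikely to be polynomial.

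One of our steps, Lemma 3, is essentially known from the theory of minimal representations of semiorders and unit interval graphs [2, 13, 15, 17]. We include a short proof in the form we need.

### 1.2 High-Level Overview of Our Results and Contributions

We prove an exact formula for the optimal makespan (Theorem 14) and give a polynomial-time algorithm for evaluating it (Theorem 16).

Our two-step outline, a canonical solution and then integer programming, follows Eiben, Ganian and Kanj [6], who showed that coordinated motion planning on grids is fixed-parameter tractable in the number of robots. They use the *slack* of the robots to obtain a canonical solution in which each robot makes few turns. They then find such a solution by branching and integer programming in few variables.

For ICT, we compress a schedule into a *timetable* of unit slots, in which the two operations of each job are $N$ slots apart. The $N$ residue classes of slots, called *lanes*, loosely resemble the robots. A lane alternates between first and second operations, and an idle slot shifts its phase. By analogy, we call these shifts turns, and their number the slack. In a canonical solution, every lane turns at most twice before the final jobs are cut off.

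The number of lanes can be exponential in the input size, so bounding the turns per lane is not enough. We also show that the turns can be arranged in a pattern determined by three integers. For this we prove a pair of matching bounds. Section 3 bounds every schedule from below by charging the steps of a critical walk to the slack. Section 4 constructs a schedule that attains the bound, and then shows how to find it.

## 2 Preliminaries and Problem Definition

We write $[k]=\{1,\dots,k\}$ and $y^+=\max\{y,0\}$. Let $n,a,b\ge1$ and $L\ge0$ be integers. A job started at time $t$ occupies the machine during $[t,t+a)$, its *A-operation*, and during $[t+a+L,\,t+a+L+b)$, its *B-operation*. A *schedule* is a sequence of starting times $t_1<\dots<t_n$ for which the $2n$ operations are pairwise disjoint. Its *span* is $t_n-t_1$, and its *makespan* is its span plus $a+L+b$. Let $T(n)$ denote the minimum span.

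> **Identical Coupled Tasks (ICT)**
> **Given:** Integers $n,a,b,L,\ell$, written in binary.
> **Question:** Is there a schedule of makespan at most $\ell$?

Reversing time exchanges $a$ and $b$, so we assume $a\ge b$. Throughout the paper,
$$c=a+b,\qquad x=a-b .$$
Starting times form a schedule exactly when every difference between two of them lies in $[a,L]\cup[L+c,\infty)$. Rounding all starting times down preserves this condition, so some optimal schedule has integer starting times.

The following definition contains our formula.

**Definition 1.** A *profile* is a pair $(u,s)$ of nonnegative integers such that
$$\gamma:=L-uc-sa\ge0 .$$
It is *saturated* if $\gamma<a$. Given a profile, put $p=u+1$, $m=2u+s$ and $N=m+1$. Write $n-1=QN+r$ with $0\le r\le m$, and put $Z=Q+u+s-r$.

A *signature* is a triple $(u,s,d)$, where $(u,s)$ is a profile and $d\le Q$ is an integer. With $\sigma=(dp-Z)^+$, its *value* is
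$$V(u,s,d)=Q(2L+c)+ra+b(r-s)^+-\gamma d+x\sigma .$$

Informally, the delay of a job accommodates $u$ pairs of a B-operation and an A-operation, together with $s$ further operations, and $\gamma$ time units are left over. The integer $d$ counts how often this leftover is recovered, and $x\sigma$ is the price of changing rhythm. In the introductory example, the signature $(1,0,2)$ has value $121$.

Note that $\gamma=L-ma+ux$. Also, $Z\ge-u$, so $\sigma=0$ for $d\le-1$. Hence, for each profile, the minimum value is attained with $-1\le d\le Q$.

We use two results on integer programming. Feasibility of an integer linear program with a fixed number of variables can be decided in polynomial time [12]. A quadratic polynomial with integer coefficients can be minimized over the integer points of a rational polyhedron in $\mathbb R^2$ in polynomial time [5].

## 3 Bounding the Span from Below

In this section, we fix an arbitrary schedule with integer starting times and $t_1=0$. We show that its span is at least the value of some signature.

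### 3.1 Timetables, Lanes and Slack

We begin by forgetting the lengths of the operations and retaining only their order.

**Definition 2.** For $N\ge1$, an *$N$-timetable* assigns an integer *slot* to every operation so that:

- the first operation has slot $0$;
- the slots strictly increase in the order in which the operations are processed;
- the slot of each job's B-operation exceeds the slot of its A-operation by exactly $N$.

A timetable is *minimal* if $N$ is as small as possible and, subject to this, the slot $W$ of the last A-operation is as small as possible.

The starting times of the operations form an $(a+L)$-timetable, so a minimal timetable exists. Fix one, and put $m=N-1$.

Let $X\subseteq[0,W]$ be the set of slots of A-operations. We identify each job with its element $y\in X$ and write $t(y)$ for its starting time. The B-operations occupy $X+N$, so no two elements of $X$ differ by $N$. A slot in $[0,W+N]$ is *idle* if it holds no operation. The *slack* is the number of idle slots,
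$$H=W+N+1-2n .$$
The *lane* of a slot is its residue modulo $N$, taken in $\{0,\dots,m\}$. The non-idle slots of a lane come in consecutive pairs, each an A-operation followed by a B-operation.

There is a *step* from $y\in X$ to $y'\in X$ if an operation of $y'$ occupies the slot immediately after an operation of $y$. There are three kinds of steps, and each constrains the actual schedule:

| Kind | Destination | Consequence |
|---|---|---|
| flat | $y'=y+1$ | $t(y')-t(y)\ge a$ |
| up | $y'=y+1+N$ | $t(y')-t(y)\ge L+c$ |
| down | $y'=y+1-N$ | $t(y')-t(y)\ge-L$ |

Every step leads to the next lane. A *walk* is a sequence of consecutive steps, and a *window* is a walk with exactly $N$ steps. A window that starts at $y$ and has $\alpha$ up steps and $\beta$ down steps ends at $y+(1+\alpha-\beta)N$.

The two minimality conditions each provide a walk.

**Lemma 3.** *There is a window that ends where it starts, and there is a walk from $0$ to $W$.*

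*Proof.* Consider the following digraph on the operations. A *successor arc* of weight $1$ leads from each operation to the next one. For each job, an arc of weight $N-1$ leads from its A-operation to its B-operation, and an arc of weight $-(N-1)$ leads back.

Regard the weights as lower bounds on differences of slots. This system has no integer solution, by the minimality of $N$ (and trivially if $N=1$). Hence the digraph has a simple cycle of positive weight. Suppose the cycle uses $k$ successor arcs, and let $\omega$ be its number of B-to-A arcs minus its number of A-to-B arcs. Then $k\ge1$ and $k>\omega(N-1)$. In our timetable, its successor arcs advance by $\omega N$ slots in total, so $\omega N\ge k$.

Place slot $v$ at the point $(v\bmod N,\,v)$ of the cylinder $(\mathbb R/N\mathbb Z)\times\mathbb R$. Draw successor arcs along the helix through these points, and join the two operations of each job by a vertical segment. This drawing has no crossings, so the cycle is a simple closed curve that winds $\omega\ge1$ times around the cylinder. A simple closed curve winds at most once, so $\omega=1$ and $k=N$. Thus every successor arc of the cycle joins adjacent slots, and these arcs give a closed window.

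Next, suppose that $W$ is not reachable from $0$. Move both operations of every unreachable job one slot to the left. No operation of an unreachable job was in the slot immediately after an operation of a reachable job, so the order is preserved. This decreases $W$, a contradiction. ∎

Two elements of $X$ in the same lane differ by at least $2N$. Therefore walks cannot cross without meeting:

**Observation 4.** *Let $y<y'$ be elements of $X$ in the same lane, and consider steps $y\to y_1$ and $y'\to y_1'$. Then $y_1\le y_1'$, with equality only if the first step is up and the second is down.*

Every job has at most one outgoing and at most one incoming step that is flat or up. These steps partition $X$ into paths, which we call *rising chains*. Likewise, the flat and down steps partition $X$ into paths and cycles, which we call *falling chains*. Let $k_\uparrow$ be the number of rising chains, and let $k_\downarrow$ be the number of falling chains that are paths. Both kinds of chains consume slack.

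**Observation 5.** $(k_\uparrow-1)+k_\downarrow\le H$.

*Proof.* If a rising chain ends at $y\ne W$, then slot $y+N+1$ is idle and follows a B-operation. If a falling chain ends at $y$, then slot $y+1$ is idle and follows an A-operation. All these idle slots are distinct. ∎

### 3.2 Charging Steps to the Slack

We will sum the inequalities in the table along a walk from $0$ to $W$. For a good bound, the walk should have few down steps and many flat steps. The next lemma charges the down steps to rising chains.

**Lemma 6.** *Let $0=y_0,y_1,\dots,y_z=W$ be a walk from $0$ to $W$ with the fewest steps. Then:*

*(i) $y_{i+N}\ge y_i+2N$ whenever $i+N\le z$;*

*(ii) the walk has at most $k_\uparrow-1$ down steps.*

*Proof.* The walk repeats no job. If $z\ge N$, then $y_N>y_0$. By Observation 4 and induction, $y_{i+N}>y_i$ for all $i\le z-N$. This proves (i).

For (ii), compare an arbitrary walk with the rising chain through its starting point, step by step, for as long as both continue. The walk can leave the chain only by a down step. By Observation 4, it is strictly below the chain from then on.

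It suffices to show that each down step of our walk leads to a rising chain that has not been visited before. Suppose instead that the step into $y_i$ is down and that $y_{i'}$, with $i'<i$, lies on the same rising chain as $y_i$.

If $y_{i'}<y_i$, the chain leads from $y_{i'}$ to $y_i$. It takes at least $i-i'$ steps to do so, by the choice of the walk. But after $i-i'$ steps the chain is already strictly above $y_i$. This is impossible, since rising chains are increasing.

If $y_i<y_{i'}$, the chain leads from $y_i$ to $y_{i'}$ in some number $k$ of steps. The walk from $y_i$ is never above the chain, so it does not reach $W$ in fewer than $k$ steps, and $y_{i+k}\le y_{i'}$. Since $i+k>i'$ and $i+k\equiv i'\pmod N$, this contradicts (i). ∎

We have two ways of forcing flat steps. The first uses falling chains.

**Lemma 7.** *Every window $y_0,\dots,y_N$ with $y_N\ge y_0$ has at least $m-2k_\downarrow$ flat steps.*

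*Proof.* Let the window have $\alpha$ up steps and $\beta$ down steps. Then $y_N=y_0+kN$, where $k=1+\alpha-\beta\ge0$.

Launch a token from $y_i$ at time $i$ whenever $i=N$ or the window leaves $y_i$ by an up step. There are $\alpha+1$ tokens. Each follows its falling chain at one step per time unit and disappears when the chain ends.

A token launched at time $i<N$ either disappears or takes a down step, so at time $i+1$ it is strictly below the window if it still exists. By Observation 4, it stays strictly below the window and below all later tokens. Hence the tokens present at time $N$ occupy distinct elements of $X$ in the lane of $y_0$, none above $y_N$. Call a token *good* if it is present at time $N$ at a position at least $y_0$. There are at most $k/2+1$ good tokens.

We claim that any other token never visits $y_0,\dots,y_N$ after its launch. Until time $N$ it is strictly below the window, and at time $N$, if still present, it is at some $y<y_0$. By Observation 4, its next $N$ steps again stay strictly below the corresponding positions of the window. These steps include no up step and cannot end at $y+N\notin X$, so they end at or below $y$. Repeating this argument proves the claim.

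The tokens that are not good have distinct launch points. By the claim, they lie on distinct falling chains, none of which is a cycle. Therefore $\alpha+1\le k/2+1+k_\downarrow$, which rearranges to $\alpha+\beta\le2k_\downarrow+1$. ∎

The second way uses lanes without idle slots. Write
$$n-1=QN+r\quad(0\le r\le m),\qquad W=2NQ+w,\qquad j=w-r .$$
Any $2N$ consecutive integers contain at most $N$ elements of $X$. Hence $W\ge2NQ+r$, that is, $j\ge0$. Substituting in the definition of the slack gives
$$H=m+j-r. \tag{1}$$

**Lemma 8.** *(i) Some lane $\rho\le\min\{w,m\}$ contains at most $(H-m)^+$ idle slots.*

*(ii) For at least $m-H$ values $\rho\in[\min\{w,m\}]$, every step from lane $\rho-1$ to lane $\rho$ is flat.*

*Proof.* A lane with an odd number of slots in $[0,W+N]$ contains an idle slot. A lane with an even number of such slots contains an even number of idle slots.

(i) Every lane $\rho>w$ has $2Q+1$ slots, and so contains an idle slot. If (i) failed, the total number of idle slots would be at least $(H-m)^++1+m>H$.

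(ii) We may assume $H<m$, so that $w<2r\le2m$ by (1). The lanes with an even number of slots form an interval $I$, namely $[0,w]$ if $w\le m$ and $[w-m,m]$ otherwise. If $g$ lanes of $I$ contain idle slots, then $H\ge N-|I|+2g$. So at least $|I|-1-2g\ge m-H$ pairs of consecutive lanes in $I$ contain no idle slot. A lane $\rho$ without idle slots has its A-operations only at slots $\rho+2iN$. A step between two such lanes $\rho-1$ and $\rho$ must therefore be flat. ∎

We can now read a signature off the timetable.

**Theorem 9.** *The span of every schedule is at least the value of some signature.*

*Proof.* As noted in Section 2, it suffices to treat the integer schedule fixed above. Put
$$u=\min\{k_\downarrow,\lfloor m/2\rfloor,\lfloor H/2\rfloor\},\qquad s=m-2u .$$
Thus $s$ is the least integer that has the parity of $m$ and is at least $\max\{m-2k_\downarrow,\,0,\,m-H\}$.

Consider a window that does not end below its start. By Lemmas 7 and 8(ii), it has at least $s-1$ flat steps. If its number of non-flat steps is odd, then its number of flat steps has the parity of $m$, and so is at least $s$.

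The closed window of Lemma 3 has $u'$ up steps and $u'+1$ down steps, for some $u'$. Its $m-2u'$ flat steps number at least $s$, so $u'\le u$. Summing the inequalities of the table around this window gives $ma-u'x\le L$. Hence $\gamma=L-ma+ux\ge0$, and $(u,s)$ is a profile.

Now take the walk of Lemma 6, with $\alpha$ up, $\beta$ down and $h$ flat steps. Its length is $z=dN+w$ for an integer $d$. Comparing its endpoints gives
$$\alpha-\beta=2Q-d,\qquad h=dN+w-(2Q-d)-2\beta. \tag{2}$$
Lemma 6(i) implies $y_i\ge i$ for all $i\le z$. If $d\ge0$, it further gives $W\ge y_w+2dN\ge w+2dN$. So $d\le Q$ in every case, and $(u,s,d)$ is a signature.

**Claim.** $h\ge ds+m-H$.

*Proof of the Claim.* If $d<0$, the right-hand side is at most $0$, because $s\ge(m-H)^+$. Suppose $d\ge0$, and let $\rho$ be the lane from Lemma 8(i). Cut out of the walk the $d$ consecutive windows that start at $y_\rho,y_{\rho+N},\dots$. The remaining $w$ steps enter each of the lanes $1,\dots,\min\{w,m\}$. By Lemma 8(ii), at least $(m-H)^+$ of them are flat.

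Each of the $d$ windows has at least $s$ flat steps, except that a window with an even number of non-flat steps may have only $s-1$. Such a window advances by an odd multiple of $N$, so lane $\rho$ contains an idle slot between its endpoints. By Lemma 6(i), these idle slots are distinct for distinct windows. There are thus at most $(H-m)^+$ exceptions, and
$$h\ge ds-(H-m)^++(m-H)^+=ds+m-H. \qquad\diamond$$

Put $\sigma_0=dp+j-Q-\beta$. By (1) and (2), we have $h-ds-(m-H)=2\sigma_0$, so the Claim gives $\sigma_0\ge0$. By Lemma 6(ii) and Observation 5,
$$\beta\le H-u=u+s-r+j,$$
so $\sigma_0\ge dp-Z$. Hence $\sigma_0\ge\sigma$. Moreover, $s\ge m-H=r-j$ gives $j\ge(r-s)^+$.

Finally, sum the inequalities of the table along the walk. Using (2) and the identity $aN-L-b=xp-\gamma$, we obtain
$$
\begin{aligned}
t(W)&\ge\alpha(L+c)-\beta L+ha\\
&=(2Q-d)(L+b)+a(dN+r+j)-x\beta\\
&=Q(2L+c)+ra+bj-\gamma d+x\sigma_0\\
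&\ge V(u,s,d).
\end{aligned}
$$
∎

## 4 Attaining the Bound

We now show that the bound of Theorem 9 is attained (Subsection 4.1) and can be computed in polynomial time (Subsection 4.2). We call a signature *optimal* if it has minimum value.

### 4.1 Canonical Solutions for ICT

We first bring an optimal signature into a convenient form. Let $\Phi(n;u,s)$ be the minimum of $V(u,s,d)$ over $d\le Q$, for an instance with $n$ jobs.

**Lemma 10.** *For every profile $(u,s)$:*

*(i) $\Phi(n+1;u,s)\ge\Phi(n;u,s)+a$;*

*(ii) if $\gamma\ge a$, then $\Phi(n;u,s+1)\le\Phi(n;u,s)$.*

*Proof.* Let $Q$ and $r$ refer to $n$ jobs and the profile $(u,s)$.

(i) Let $d$ attain $\Phi(n+1;u,s)$. If $r<m$, the same $d$ is allowed for $n$ jobs, and the value drops by at least $a$. If $r=m$, then $n+1$ jobs have quotient $Q+1$ and remainder $0$. For $n$ jobs we use $d-2$. This changes $dp-Z$ by $s-1$, so the value drops by at least
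$$(2L+c)-ma-2ub-2\gamma-xs=c+sb\ge a .$$

(ii) Let $d$ attain $\Phi(n;u,s)$. With $n+Q+1$ jobs and the profile $(u,s+1)$, the quotient is $Q$ and the remainder is $r+1$. The quantities $Z$ and $r-s$ are unchanged, and $\gamma$ drops by $a$. Hence
$$\Phi(n+Q+1;u,s+1)\le\Phi(n;u,s)+a+ad\le\Phi(n;u,s)+a(Q+1).$$
Now apply (i) $Q+1$ times. ∎

**Lemma 11.** *There is an optimal signature with a saturated profile that satisfies one of the following:*

*(a) $\sigma=0$ and $d=\min\{Q,\lfloor Z/p\rfloor\}$;*

*(b) $1\le\sigma\le d-1$, $u\ge1$ and $\gamma>x$.*

*Proof.* By Lemma 10(ii), some optimal signature has a saturated profile. Choose one with $u$ minimum, and put $d_1=\min\{Q,\lfloor Z/p\rfloor\}$. The value is nonincreasing in $d$ for $d\le d_1$. If $(u,s,d_1)$ is optimal, it satisfies (a).

Otherwise $d>d_1=\lfloor Z/p\rfloor$ and $\gamma(d-d_1)>x\sigma$. Since $\sigma\ge d-d_1\ge1$, we get $\gamma>x$. Also $u\ge1$, because $u=0$ would give $Z\ge Q\ge d$.

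Suppose that $\sigma\ge d$, and consider $(u-1,s+2,d)$. Its profile is saturated, with leftover $\gamma-x$, and it has the same $Q$ and $r$. Its value exceeds $V(u,s,d)$ by at most
$$xd+x(\sigma-d-1)^+-x\sigma\le0 .$$
This contradicts the choice of $u$, so (b) holds. ∎

Our construction reverses the analysis of Section 3: we prescribe a walk and build a schedule around it. Fix a profile, and put $P=L+c/2$.

**Definition 12.** Consider an infinite sequence of labels $\mathsf F$ (flat), $\mathsf U$ (up) and $\mathsf D$ (down), indexed by $1,2,\dots$. For $z\ge0$:

- $\eta_z$ is the number of $\mathsf U$'s minus the number of $\mathsf D$'s among the first $z$ labels;
- $\xi_z$ is the total weight of the first $z$ labels, where $\mathsf F$ weighs $a$ and the other labels weigh $c/2$;
- $K_z$ is the number of non-flat labels among labels $z+1,\dots,z+N$;
- $\gamma_z=P-(\xi_{z+N}-\xi_z)=\gamma-x(2u+1-K_z)/2$.

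The sequence is an *itinerary* if no two consecutive labels are $\mathsf D$ and, for all $z\ge0$:

(I1) $\eta_{z+N}>\eta_z\ge0$;

(I2) $K_z$ is even if and only if $z\ge1$ and label $z$ is $\mathsf D$;

(I3) if $K_z$ is odd, then $0\le\gamma_z\le a$.

**Lemma 13.** *Every itinerary yields an infinite schedule that starts at time $0$, together with an $N$-timetable for it, with the following properties.*

*(i) The number $e_k$ of idle slots in lane $k$ is $(\eta_k\bmod2)$ plus the number of $\mathsf D$'s with index congruent to $k$ modulo $N$. If $\eta_k$ is odd, the first slot of lane $k$ is idle.*

*(ii) Suppose that slot $z+\rho N$, with $z\ge0$, holds an A-operation, and that no $\mathsf D$ has index congruent to $z$. If $z<N$ or $\rho>\eta_{z-N}$, then this operation starts no later than $\xi_z+\rho P$.*

*Proof.* Put $\eta_z=-1$ for $-N\le z<0$. For $z\ge0$, let *band $z$* consist of the slots $z+\rho N$ with $\eta_{z-N}<\rho\le\eta_z+1$. We denote such a slot by $(z,\rho)$. The bands $z,z+N,z+2N,\dots$ are consecutive segments of one lane, and each has at least two slots by (I1). So the bands partition the nonnegative integers.

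Give slot $(z,\rho)$ type A if $\rho\equiv\eta_z\pmod2$, and type B otherwise. Its *center* is the time $a/2+\xi_z+\rho P$. The top slot of each band has type B. Each slot of type A and the next slot of its band receive the two operations of a job, with midpoints at the respective centers. These centers differ by $P=a/2+L+b/2$, so the delay is exactly $L$.

The only slots left idle are the lowest slots of the bands of odd size. Band $z<N$ has odd size when $\eta_z$ is odd. Band $z\ge N$ has odd size when $K_{z-N}$ is even, that is, when label $z-N$ is $\mathsf D$. This proves (i).

Call the idle slots of the second kind *gaps*, and temporarily put a dummy B-operation in each idle slot of the first kind. We check that each operation ends before the operation in the next occupied slot begins. The required distance between their centers is $a$ for two A-operations, $b$ for two B-operations, and $c/2$ otherwise. Note that $b\le c/2\le a$. Let $(z,\rho)$ be an occupied slot.

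**Case 1: $\eta_{z+1-N}<\rho\le\eta_{z+1}+1$.** The next slot is $(z+1,\rho)$. It is not a gap, since a gap would have $\rho=\eta_{z+1-N}+1=\eta_{z-N}$. If label $z+1$ is flat, the centers differ by $a$. Otherwise the types differ and the centers differ by $c/2$.

**Case 2: $\rho\le\eta_{z+1-N}$.** Then $z\ge N-1$ and $(z,\rho)$ is the lowest slot of its band. The next slot is $(z+1-N,\rho+1)$, the top slot of its band, which has type B. The centers differ by $\xi_{z+1-N}+P-\xi_z$.

- For $z=N-1$, this equals $\gamma_0+(\xi_N-\xi_{N-1})$, and $K_0$ is odd.
- For $z\ge N$, it equals $\gamma_{z-N}+(\xi_{z+1-N}-\xi_{z-N})$, and $K_{z-N}$ is odd because $(z,\rho)$ is not a gap.

In both situations, the distance is at least $c/2$ by (I3).

**Case 3: $\rho>\eta_{z+1}+1$.** Then label $z+1$ is $\mathsf D$ and $\rho=\eta_z+1$, so our slot has type B. The next slot is the gap $(z+1+N,\rho-1)$.

- If label $z+2$ is $\mathsf U$, the slot after the gap is $(z+2,\rho)$, and the centers differ by $c$.
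- If label $z+2$ is $\mathsf F$, the slot after the gap is $(z+2+N,\rho-1)$, which is not a gap. The centers differ by $c/2+a-\gamma_{z+2}\ge c/2$.

We have therefore constructed a schedule, and its operations appear in the order of their slots.

For (ii), the slot lies in band $z+iN$ for some $i\ge0$. Its operation starts at time
$$\xi_{z+iN}+(\rho-i)P=\xi_z+\rho P-\sum_{i'=0}^{i-1}\gamma_{z+i'N}.$$
Every term of the sum is nonnegative by (I2) and (I3). ∎

It remains to choose the itinerary. The resulting schedules are our canonical solutions, and each of their lanes has $e_k\le2$.

**Theorem 14.** *The minimum span $T(n)$ equals the minimum value of a signature.*

*Proof.* By Theorem 9, it suffices to construct a schedule of span at most $V(u,s,d)$ for the signature of Lemma 11. Put
$$j=(r-s)^+,\qquad w=r+j,\qquad W=2NQ+w,\qquad z^*=dN+w,\qquad g=(d-1)p+j-Q+1 .$$
Then $\sigma=(g-(s-r)^+)^+$. If $j\le u$, then $Z\ge0$ and so $d\ge0$. If $j>u$, then $w>N$ and $d\ge-1$. Thus $z^*\ge0$.

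We will construct an itinerary with the following properties:

(A) The first $z^*$ labels include exactly $d(2u+1)+2j-2\sigma$ non-flat labels.

(B) If $z^*\ge N$, then $\eta_{z^*-N}=(d-1)(2u+1)+2j-2g^+$.

(C) No $\mathsf D$ has index congruent to $w$, slot $W$ holds an A-operation, and at least $n$ slots in $[0,W]$ hold A-operations.

These properties suffice. Indeed, $W=z^*+(2Q-d)N$, and (B) gives $\eta_{z^*-N}\le2Q-d-1$ when $z^*\ge N$. By Lemma 13(ii) and (A), the job in slot $W$ starts no later than
$$az^*-\frac x2\bigl(d(2u+1)+2j-2\sigma\bigr)+(2Q-d)P=V(u,s,d),$$
where we used $P-aN+x(2u+1)/2=\gamma$. By (C), we can keep the first $n$ jobs and discard the rest.

In both cases below, $K_0=2u+1$, no two $\mathsf D$'s are consecutive, and the labels obey the following rule.

> Labels $z$ and $z+N$ are both flat or both non-flat, unless label $z$ or label $z-1$ is $\mathsf D$. In that event, exactly one of the two is flat.

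By this rule, $K_z$ drops by one at each $\mathsf D$. At the next label it rises by one if that label is $\mathsf F$, and drops by one again if that label is $\mathsf U$. It does not change elsewhere. This gives (I2).

The factor $\mathsf{DU}$ will occur once if $\sigma>0$, and never otherwise. So $\gamma_z\in\{\gamma,\gamma-x\}$ whenever $K_z$ is odd, with the second value occurring only if $\sigma>0$. Lemma 11 then gives (I3).

It remains to define the labels and check (I1), (A), (B) and (C). For (C), note that the first $i$ slots of lane $k$ hold at least $\lceil(i-e_k)/2\rceil$ A-operations.

**Case 1: $r\le s$.** Here $j=0$ and $w=r$. Choose a set $S$ of $g^+-\sigma$ pairs $(i,\lambda)\in[u]\times[d-1]$, subject to $\lambda\le d-1-\sigma$ when $i=u$. If $g\le0$, this set is empty. If $g>0$, then $d\ge1$, and $d\le Q$ gives $g\le(d-1)u$. As $(d-1)u-\sigma$ pairs are available, the choice is possible. Note that $|S|\le s-r$.

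Let $q_i$ be the number of pairs in $S$ with first entry $i$, and let $q_{i\lambda}$ count those among them whose second entry is less than $\lambda$. Divide the labels into consecutive *laps* of $N$ labels, and let lap $\lambda\ge1$ be the word
$$\mathsf F^{\,s-|S|}\ \prod_{i=1}^{u}\Bigl(\mathsf U\ \mathsf F^{\,q_{i\lambda}}\ Y_{i\lambda}\ \mathsf F^{\,q_i-q_{i\lambda}}\Bigr)\ \mathsf U ,$$
where $Y_{i\lambda}=\mathsf D$ if $(i,\lambda)\in S$ and $Y_{i\lambda}=\mathsf U$ otherwise.

If $\sigma>0$, make two changes. Set $Y_{u,d-\sigma}=\mathsf D$; this is the second-to-last label of its lap. In all later laps, replace the last two labels by $\mathsf{FF}$. The rule holds because $Y_{i\lambda}$ moves one position to the right after each $\mathsf D$ coming from $S$.

Each $\mathsf D$ is preceded by the leading $\mathsf U$ of its factor, so $\eta_z\ge0$. Any $N$ consecutive labels contain the leading $\mathsf U$ of each of the $u$ factors, and at most one $\mathsf D$ for each $i\in[u]$. They also contain the last label of a lap. Either that label is a further $\mathsf U$, or it was replaced by $\mathsf F$, in which case they contain no $\mathsf D$ for $i=u$. This proves (I1).

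Every lap begins with at least $r$ flat labels. Among the first $d$ laps, exactly $\sigma$ have lost two non-flat labels, which gives (A). In the first $d-1$ laps, the number of $\mathsf D$'s plus the number of laps that have lost two non-flat labels is $|S|+\sigma=g^+$. Each lowers $\eta$ by two, which gives (B).

For $0\le k\le m$, the value $\eta_k$ is odd exactly at the positions of the leading $\mathsf U$'s. The $\mathsf D$'s occur at pairwise distinct positions within their laps. These positions avoid the leading $\mathsf U$'s, the first $r$ positions and the last position. Hence $e_k=0$ for $k\le r$, and $e_k\le1$ otherwise. Up to slot $W$, lanes $0,\dots,r$ hold $Q+1$ A-operations each, including one in slot $W$. The other lanes hold at least $Q$ each. This proves (C).

**Case 2: $r>s$.** Here $1\le j\le2u$, $w=s+2j$ and $\sigma=g^+$. Start by repeating the word
$$\mathsf F^{s}\,\mathsf U^{2u+1}\quad\text{if } j\le u,\qquad\qquad \mathsf U^{2u}\,\mathsf F^{s}\,\mathsf U\quad\text{if } j>u .$$
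In either sequence, the first $w$ labels include exactly $2j$ non-flat ones, and labels $w-1$ and $w$ are both $\mathsf U$.

If $\sigma>0$, put $z_0=z^*-\sigma N-1$, which exceeds $N$ because $\sigma\le d-1$. Change label $z_0$ to $\mathsf D$. For all $i\ge1$, change labels $z_0+iN$ and $z_0+1+iN$ to $\mathsf F$. The rule, (A) and (B) follow directly, and $\eta_z\ge0$ for all $z$.

If $N$ consecutive labels contain the single $\mathsf D$, they contain $2u+1\ge3$ non-flat labels. Otherwise they contain at least $2u-1\ge1$ non-flat labels, all equal to $\mathsf U$. This proves (I1).

For (C), the only possible $\mathsf D$ has index congruent to $w-1$. We count the A-operations up to slot $W$.

- Suppose $j\le u$. The $r+1$ lanes $0,\dots,s,s+2,s+4,\dots,s+2j$ have no idle slots and hold $Q+1$ A-operations each, including one in slot $W$. Lane $w-1$ has $2Q+1$ slots up to $W$ and at most two idle slots. Every other lane has at least $2Q$ slots up to $W$ and at most one idle slot. Each of these lanes holds at least $Q$ A-operations, for a total of at least $QN+r+1=n$.

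- Suppose $j>u$, and put $w'=w-N=2(j-u)-1$. The lanes with $\eta_k$ odd are $1,3,\dots,2u-1$, and the $\mathsf D$ affects only the even lane $w'-1$. So $e_k\le1$ for all $k$. Lanes $0,\dots,w'$ have $2Q+2$ slots up to $W$, and the others have $2Q+1$. Hence every lane holds $Q+1$ A-operations, except for the $2u-j$ lanes $w'+2,w'+4,\dots,2u-1$, which hold $Q$. The total is $(Q+1)N-(2u-j)=n$. Only the first slot of lane $w'$ is idle, so slot $W=w'+(2Q+1)N$ holds an A-operation.

This proves (C) and completes the proof. ∎

### 4.2 Finding Canonical Solutions

There can be exponentially many signatures, and their values involve products of the unknowns. We handle this by branching, so that in each branch either $m$ is fixed or both $Q$ and $d$ are fixed.

A saturated profile is determined by $u$ and has
$$m=\mu(u):=\lfloor(L+ux)/a\rfloor .$$
The function $\mu$ is nondecreasing and increases by at most one at a time. Put
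$$u^*=\lfloor L/c\rfloor,\qquad m_0=\mu(0),\qquad m^*=\mu(u^*),\qquad Q^*=\Bigl\lfloor\frac{n-1}{m^*+1}\Bigr\rfloor .$$

**Lemma 15.** *There is an optimal signature with $d\ge-1$ that satisfies one of the following:*

*(a) $m\in\{m_0,\,m_0+1,\,m^*\}$;*

*(b) $d\le6$ and $Q^*\le Q\le Q^*+2$.*

*Proof.* Among the optimal signatures with a saturated profile and $d\ge-1$, choose one with $m$ maximum, and let $V$ be its value. Suppose that (a) fails, so that $m_0+2\le m<m^*$. Then $ux\ge ma-L>a$. In particular, $u\ge2$ and $\gamma<xp$. It follows that $\sigma<p$, since otherwise decreasing $d$ would decrease the value. Hence
$$dp<Z+p. \tag{3}$$

Let $u'$ be the least integer with $\mu(u')=m+1$, and let $(u',s')$ be the corresponding saturated profile. It exists because $m<m^*$. Since $ux>a$, we have $u'\le2u$, and so $s'\ge s+1-2u$. By the choice of $m$ and Lemma 10(i),
$$V<\Phi(n;u',s')\le\Phi(n+Q;u',s')-aQ. \tag{4}$$
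With $n+Q$ jobs, the profile $(u',s')$ has quotient $Q$ and remainder $r$. Write $E=Q(2L+c)+ra$, so that $V\ge E+b(r-s)^+-\gamma d$.

If $r\le s'$, evaluating the right-hand side of (4) at the signature $(u',s',0)$ gives $V<E-aQ$. This is impossible, because $\gamma d\le aQ$. So $r>s'$, and therefore $Z<Q+3u$.

Evaluating (4) at $(u',s',-1)$ instead gives
$$V<E+b(r-s)^++(2u-1)b+a-aQ .$$
Hence $\gamma d>a(Q-2u)$. If $d\ge0$, this implies $Q<d+2u$. Together with (3), we obtain $dp<d+5u+p$, that is, $du<6u+1$. Thus $d\le6$.

It follows that $V\ge Q(2L+c)-6a$. On the other hand, take the saturated profile with first entry $u^*$ and increase the number of jobs to $(Q^*+1)(m^*+1)+1$. Lemma 10(i), with $d=0$ in the larger instance, gives $V\le(Q^*+1)(2L+c)$. Since $u\ge2$, we have $2L+c\ge5c>5a$, and so $Q\le Q^*+2$. Finally, $Q\ge Q^*$ because $m\le m^*$. ∎

We are now ready to prove the main result.

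**Theorem 16.** *ICT is in* P. *The optimal makespan can be computed in time polynomial in $\log n+\log(a+b+L)$. The starting times of an optimal schedule can be listed in time polynomial in $n+\log(a+b+L)$.*

*Proof.* Put $\theta=\ell-L-c$. By Theorem 14, we must decide whether some signature has value at most $\theta$. By Lemma 15, it suffices to examine the following branches.

*Branches with $Q$ and $d$ fixed.* There are at most $24$ pairs with $Q^*\le Q\le Q^*+2$ and $-1\le d\le\min\{6,Q\}$. For each pair, the quantities $r=n-1-Q(2u+s+1)$, $\gamma$ and $Z$ are affine functions of $(u,s)$. The value is then a maximum of four affine functions. The conditions
$$u\ge0,\qquad s\ge0,\qquad \gamma\ge0,\qquad 0\le r\le2u+s,\qquad V(u,s,d)\le\theta$$
form an integer linear program in two variables, which we solve by [12].

*Branches with $m$ fixed.* For each of the at most three values of $m$, the numbers $Q$ and $r$ are fixed, and $s=m-2u$. The variables $(u,d)$ range over the polygon
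$$0\le2u\le m,\qquad ux\ge ma-L,\qquad -1\le d\le Q .$$
Split this polygon according to the sign of $r-s$. On each part, $V=\max\{V_1,V_2\}$, where
$$V_1=Q(2L+c)+ra+b(r-s)^+-\gamma d,\qquad V_2=V_1+x(dp-Z).$$
The function $V_1$ is quadratic in $(u,d)$. The function $V_2$ is affine, because the terms in $ud$ cancel. We add the constraint $V_2\le\theta$ to the polygon, minimize $V_1$ over its integer points by [5], and compare the result with $\theta$.

We accept if some branch succeeds. Every solution found is a signature of value at most $\theta$, and some branch contains an optimal signature. All coefficients have polynomial bit length, so this decides ICT in polynomial time. Since $T(n)\le(n-1)(L+c)$, binary search gives the optimal makespan.

Finally, we list a schedule. If $(n-1)a\le L$, the starting times $0,a,\dots,(n-1)a$ are optimal. Otherwise, every profile has $N=O(n)$, and we find the signature of Lemma 11 by enumeration. The construction in Theorem 14 then involves only $W=O(n)$ slots. ∎

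## 5 Conclusion

We have shown that identical coupled tasks can be scheduled optimally in polynomial time, which resolves the case left open by Orman and Potts. Although an optimal schedule may have to depart from a periodic pattern, three integers suffice to describe how it does so. We close with two questions.

1. Does the problem remain polynomial for a fixed number of job types, with multiplicities written in binary? Our lanes rely on all jobs having their two operations in the same relative order, which fails when the delays differ.

2. Is there a similar formula when the objective is the total completion time of the identical jobs? A single critical walk certifies the makespan, but that objective depends on every starting time.
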